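# From objects to diagrams without lifters

Claude

*Autonomous unpublished manuscript*

## Foreword

The Condensate Lifting Lemma (CLL) of Gillibert and Wehrung derives liftings of diagrams from liftings of objects. The diagrams must be indexed by a poset with a *lifter*. For infinite posets, lifters may require large cardinals, or may not exist at all.

We prove a version of CLL in ZFC, without lifters, for diagrams indexed by categories. Under mild assumptions on the functors, we then determine exactly which shapes allow the passage from objects to diagrams: *they are the left-orderable categories with finite multicoproducts*. Among posets, these are the ones whose principal ideals are $(\vee,0)$-semilattices. Our bound on the size of the objects to be tested is optimal.

As applications, we remove the large cardinals from the diagram versions of the theorems of Grätzer–Schmidt and Lampe, and we bound the critical point between arbitrary quasivarieties.

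## 1. Introduction

### 1.1. Lifting objects and lifting diagrams

Consider functors $\Phi\colon\mathcal A\to\mathcal S$ and $\Psi\colon\mathcal B\to\mathcal S$. If every $\Phi(A)$ lies in the range of $\Psi$, can the preimages be chosen functorially along a given diagram?

Building on Gillibert [6], Gillibert and Wehrung [8] introduced *larders* as a setting for this question. Their main result, CLL [8, Lemma 3.4.2], gives a positive answer for diagrams indexed by posets with a lifter. Assuming large cardinals, they extend this answer to arbitrary almost join-semilattices with zero [8, §3.7]. Wehrung [14] later extended CLL to non-commutative diagrams, still indexed by posets with lifters.

The discussion in [8, Chapter 7] singles out, as the most fundamental open problem about CLL, its extension to other posets and to categories. Problem 1 there asks whether a weak form of CLL holds for all posets.

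Call a nonempty small category $I$ *admissible* if it satisfies the following conditions.

**(ORD)** For each object $i$, the set $L_i$ of all arrows with codomain $i$ can be linearly ordered in such a way that $u<v$ in $L_i$ implies $gu<gv$ for every $g\colon i\to j$.

**(MULT)** For every finite, possibly empty, family of objects, each connected component of its category of cocones has an initial object.

We call a category satisfying (ORD) *left-orderable*. Condition (MULT) says that $I$ has finite multicoproducts in the sense of Diers [3]. The remaining terms in the next statement are defined in Section 2.

**Main Theorem.** *For a nonempty small category $I$, the following are equivalent.*

1. *$I$ is admissible.*
2. *In every small continuous larder in which $\mathcal A$ has nonempty small products and all objects of $\mathcal A$ are liftable, all $I$-indexed diagrams in $\mathcal A^\dagger$ are liftable.*

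*The assumption on products may be omitted if $I$ is finitary or a countable poset.*

Finite categories and almost join-semilattices are finitary. Admissible categories also include the category of finite chains with embeddings, and every left-orderable group with an initial object adjoined.

### 1.2. Contents

Section 3 constructs condensates for admissible categories. It adapts the Armature and Buttress Lemmas of [8].

Section 4 proves (1)⇒(2) in a quantitative form (Theorem 4.3). The proof of CLL finds the whole lifted diagram inside a lifting of one condensate. Here we find only finite pieces there, make their isomorphism types coherent, and assemble them afterwards. This is the method of Ehrenfeucht–Mostowski [4] and Morley [13]. Categorical accounts of that method are given by Makkai and Paré [12, Theorem 3.4.1] and Boney [1].

Section 5 proves (2)⇒(1), which answers Problem 1 of [8] negatively for general larders. It also shows that the cardinal bound is optimal, that continuity cannot be dropped, and that smallness cannot be dropped in ZFC. Finally, it shows that posets with lifters are well-founded, solving Problem 8 of [8].

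Section 6 removes the assumption on products for countable posets. Section 7 contains the applications.

## 2. Basic concepts

### 2.1. Larders

Fix an infinite cardinal $\lambda$. By a *larder* we mean a $(\lambda,\aleph_0)$-larder in the sense of [8, Definition 3.4.1]; every $\lambda$-larder is one. It consists of functors $\Phi,\Psi$ as above, full subcategories $\mathcal A^\dagger\subseteq\mathcal A$ and $\mathcal B^\dagger\subseteq\mathcal B$, and a subcategory of $\mathcal S$ whose morphisms are called *double arrows* and written $\Rightarrow$. The axioms are as follows.

- **(CLOS), (PROD), (CONT).** $\mathcal A$ has small directed colimits and binary products, and $\Phi$ preserves small directed colimits.
- **(PROJ)** $\Phi$ sends extended projections to double arrows. An *extended projection* is a directed colimit, in the arrow category, of projections from nonempty finite products onto a factor. Isomorphisms are included.
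- **(PRES)** For $C\in\mathcal B^\dagger$, every arrow from $\Psi(C)$ to the colimit of a continuous diagram indexed by some $[\Omega]^{<\lambda}$ factors through a limiting morphism. A diagram is *continuous* if it preserves directed colimits.
- **(LS)** Let $\rho\colon\Psi(B)\Rightarrow\Phi(A)$ with $A\in\mathcal A^\dagger$. Any finitely many monomorphisms from objects of $\mathcal B^\dagger$ to $B$ factor through a monomorphism $\gamma\colon C\to B$ such that $C\in\mathcal B^\dagger$ and $\rho\Psi(\gamma)$ is a double arrow.

An object $A$ is *liftable* if there is a double arrow $\Psi(B)\Rightarrow\Phi(A)$. A *lifting* of a diagram $\vec A\colon I\to\mathcal A$ is a diagram $\vec B\colon I\to\mathcal B$ with a natural transformation $\Psi\vec B\to\Phi\vec A$ consisting of double arrows.

A larder is *projectable* if every double arrow $\Psi(B)\Rightarrow S$ factors as $\varepsilon\Psi(a)$, with $a$ epic and $\varepsilon$ invertible, in such a way that whenever $\Psi(f)=\eta\Psi(a)$ there is $g$ with $f=ga$ and $\Psi(g)=\eta$. In a projectable larder, every liftable diagram satisfies $\Phi\vec A\cong\Psi\vec B$ for some $\vec B$. This is [8, Lemma 1.5.2], which holds for all indexing categories.

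We call a larder

- *small* if $\mathcal B^\dagger$ is essentially small and $\mathcal S$ has small hom-sets;
- *continuous* if $\mathcal B$ has small directed colimits, $\Psi$ preserves them, and an arrow out of a directed colimit in $\mathcal S$ is a double arrow whenever all its composites with the limiting morphisms are.

Write $|I|$ for the number of arrows of $I$. A cardinal $\nu\geq\lambda$ *bounds* a diagram $\vec A\colon I\to\mathcal A^\dagger$ if

- $\nu^{|I|}=\nu$;
- $\mathcal B^\dagger$ is equivalent to a category with at most $\nu$ arrows;
- there are at most $\nu$ double arrows $\Psi(C)\Rightarrow\Phi(A_i)$, for each $C\in\mathcal B^\dagger$ and each $i$.

In a small larder, every diagram in $\mathcal A^\dagger$ has a bound.

### 2.2. Admissible categories and types

A *cocone of length $n$* in $I$ is an object $i$, its vertex, together with a sequence $u=(u_0,\dots,u_{n-1})$ in $L_i$. A morphism $u\to u'$ is an arrow $g$ between the vertices with $gu=u'$. The connected component of $u$ is its *type*. Let $T_n$ be the set of types of length $n$.

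We call $I$ *finitary* if the cocones with any prescribed finite sequence of domains have only finitely many types. We call it *lower finite* if every $L_i$ is finite.

Condition (ORD) forces all arrows to be monic. Every poset satisfies (ORD), as one sees by linearly ordering its elements. A poset satisfies (MULT) iff every finite subset of a principal ideal has a join in that ideal.

Now let $I$ be admissible. For each type $t$, choose an initial cocone $v^t$, and denote its vertex by $|t|$. For a cocone $u$ of type $t$, let $m_u$ be the unique morphism $v^t\to u$. Then
$$m_{gu}=g\,m_u.\tag{2.1}$$
For $t\in T_n$ and a strictly increasing map $\varphi\colon k\to n$, let $t\varphi$ be the type of the subsequence $v^t\varphi$. For every $u$ of type $t$, the cocone $u\varphi$ has type $t\varphi$, and (2.1) gives
$$m_{u\varphi}=m_u\,m_{v^t\varphi}.\tag{2.2}$$

Let $\mathcal T$ be the category whose objects are the types, with an arrow $\varphi\colon t\varphi\to t$ for each such $\varphi$. By (2.2), the assignments $t\mapsto|t|$ and $\varphi\mapsto m_{v^t\varphi}$ define a functor $\mathcal T\to I$.

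## 3. Condensates over complexes

In this section we encode a diagram in a single object, and read off local data from a lifting of that object. Throughout Sections 3 and 4 we fix a larder, an admissible category $I$, and a diagram $\vec A\colon I\to\mathcal A^\dagger$ bounded by $\nu$.

Let $\Omega$ be a chain. A *simplex* is a pair $x=(a,t)$, where $a\subseteq\Omega$ is finite and $t\in T_{|a|}$. For $s\subseteq\Omega$, put $x|s=(a\cap s,t\varphi)$, where $\varphi$ lists the positions of $a\cap s$ within $a$. We call $x|s$ a *face* of $x$ and write $x|s\leq x$.

A *complex* is a nonempty set $X$ of simplices closed under faces. It is *locally finite* if $X_s=\{(a,t)\in X\mid a\subseteq s\}$ is finite for every finite $s$.

The composite $X\to\mathcal T\to I\to\mathcal A$ is a diagram $(A_x,\alpha_x^y\mid x\leq y)$. Suppose that $X$ is locally finite or that $\mathcal A$ has nonempty small products. For finite $s\subseteq s'\subseteq\Omega$, define $E_s$ and $e_s^{s'}\colon E_s\to E_{s'}$ by
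$$E_s=\prod_{x\in X_s}A_x,\qquad \mathrm{pr}_y\,e_s^{s'}=\alpha_{y|s}^y\,\mathrm{pr}_{y|s}.$$
These form a directed system. For any $V\subseteq\Omega$, let $E_V$ be its colimit over the finite subsets of $V$.

The *condensate* of $\vec A$ over $X$ is $E(X)=E_\Omega$. Write $e_V\colon E_V\to E(X)$ for the canonical arrows. For $x\in X$, define $\pi_x\colon E(X)\to A_x$ by the compatible conditions
$$\pi_x e_s=\alpha_{x|s}^x\,\mathrm{pr}_{x|s}\qquad(s\text{ finite}).$$

**Lemma 3.1.** *Suppose that $E(X)$ is liftable. Then there are a diagram $(B_x,\gamma_x^y\mid x\leq y)$ in $\mathcal B^\dagger$, double arrows $\chi_x\colon\Psi(B_x)\Rightarrow\Phi(A_x)$, and sets $V_x\in[\Omega]^{<\lambda}$ with the following property. If $y=(a,t)$, $b\subseteq a$, $x=y|b$, and $V_x\cap a\subseteq b$, then*
$$\chi_y\Psi(\gamma_x^y)=\Phi(\alpha_x^y)\chi_x.\tag{3.1}$$

*Proof.* Let $\chi\colon\Psi(B)\Rightarrow\Phi(E(X))$. For all large enough finite $s$ we have $\pi_xe_s=\mathrm{pr}_x$, so $\pi_x$ is an extended projection. Hence $\rho_x=\Phi(\pi_x)\chi$ is a double arrow.

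The poset $X$ is lower finite. By recursion and (LS), choose monomorphisms $\gamma_x\colon B_x\to B$, with $B_x\in\mathcal B^\dagger$, such that $\chi_x=\rho_x\Psi(\gamma_x)$ is a double arrow and $\gamma_x$ factors as $\gamma_y\gamma_x^y$ whenever $x\leq y$. Since the $\gamma_y$ are monic, the $\gamma_x^y$ form a diagram.

The object $E(X)$ is the colimit of the continuous diagram $(E_V\mid V\in[\Omega]^{<\lambda})$. By (CONT) and (PRES), $\chi\Psi(\gamma_x)$ factors through $\Phi(e_{V_x})$ for some $V_x\in[\Omega]^{<\lambda}$.

Let $x,y$ be as in the statement. Then $y|s=x|s$ for every finite $s\subseteq V_x$, so $\pi_ye_{V_x}=\alpha_x^y\pi_xe_{V_x}$. Consequently $\rho_y\Psi(\gamma_x)=\Phi(\alpha_x^y)\rho_x\Psi(\gamma_x)$, which is (3.1). ∎

Up to isomorphism of $C$, there are at most $\nu$ pairs $(C,\psi)$ with $C\in\mathcal B^\dagger$ and $\psi\colon\Psi(C)\Rightarrow\Phi(A_i)$ for some $i$. Fix representatives, independently of $X$. After composing each $\gamma_x$ with an isomorphism, we may assume that every $(B_x,\chi_x)$ is one of them.

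**Definition 3.2.** The *record* of $y=(a,t)$ consists of $B_y$, $\chi_y$, the family $(\gamma_{y|b}^y\mid b\subseteq a)$, and the set
$$\{(b,\xi)\mid b\subseteq a,\ \xi\in(a\setminus b)\cap V_{y|b}\}.$$
Elements and subsets of $a$ are named here by their positions in $a$. We call $y$ *free* if the displayed set is empty.

All records lie in a fixed set of cardinality at most $\nu$. If $y$ is free, then (3.1) holds for every face $x$ of $y$.

## 4. Condensate lifting without lifters

The combinatorial ingredient of this section is Morley's argument [13], which we include in the form needed.

**Lemma 4.1.** *Let $|D|\leq\nu$. For each infinite cardinal $\kappa<\beth_{\nu^+}$, let $c_\kappa\colon[\kappa]^{<\omega}\to D$. There is a sequence $(p_k\mid k<\omega)$ in $D$ such that, for all $n<\omega$ and $\theta<\beth_{\nu^+}$, there are $\kappa$ and $H\subseteq\kappa$ with $|H|\geq\theta$ and*
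$$c_\kappa(b)=p_k\qquad\text{for all }k<n\text{ and }b\in[H]^k.$$

*Proof.* The requirement for $n=0$ is trivial. Suppose that $p_0,\dots,p_{n-1}$ meet the requirement for $n$. For each $\alpha$ with $\nu\leq\alpha<\nu^+$, take $\kappa$ and $H$ for $\theta=\beth_{\alpha+\omega}$.

The Erdős–Rado Theorem states that $\beth_r(\mu)^+\to(\mu^+)^{r+1}_\mu$ for finite $r$ and infinite $\mu$ (see [5]). It gives a subset of $H$ of cardinality $\beth_\alpha$ on whose $n$-element subsets $c_\kappa$ has a constant value $q_\alpha$. Let $p_n$ be a value taken by $q_\alpha$ for cofinally many $\alpha<\nu^+$. ∎

Fix orders witnessing (ORD). A finite subset $a\subseteq L_i$, listed increasingly, is a cocone with vertex $i$. Denote its type by $t(a)$.

**Lemma 4.2.** *Suppose that $I$ is lower finite or the larder is continuous. Let $\mathcal T'$ be a full subcategory of $\mathcal T$ containing all the types $t(a)$. If the diagram $t\mapsto A_{|t|}$ on $\mathcal T'$ is liftable, then so is $\vec A$.*

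*Proof.* Let $G\colon\mathcal T'\to\mathcal B$ and $\chi_t\colon\Psi G(t)\Rightarrow\Phi(A_{|t|})$ form a lifting. An inclusion $a\subseteq a'$ of finite subsets of $L_i$ determines an arrow $t(a)\to t(a')$. Put
$$B_i=\varinjlim_{a\in[L_i]^{<\omega}}G(t(a)),$$
with limiting morphisms $\beta_a$. This colimit exists and is preserved by $\Psi$. In the lower finite case, it is simply $G(t(L_i))$.

An arrow $g\colon i\to j$ maps $L_i$ strictly increasingly into $L_j$. Hence $t(ga)=t(a)$, compatibly with inclusions. There is therefore a unique $B_g\colon B_i\to B_j$ such that $B_g\beta_a=\beta_{ga}$ for all $a$. This defines a functor $\vec B\colon I\to\mathcal B$.

By (2.2) and the naturality of $\chi$, there is a unique $\psi_i\colon\Psi(B_i)\to\Phi(A_i)$ such that
$$\psi_i\Psi(\beta_a)=\Phi(A_{m_a})\chi_{t(a)}\qquad\text{for all }a.\tag{4.1}$$
By (2.1), the arrows $\psi_j\Psi(B_g)$ and $\Phi(A_g)\psi_i$ agree after composition with each $\Psi(\beta_a)$. Thus $\psi$ is natural.

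If $\mathrm{id}_i\in a$, then the monomorphism $m_a$ has a right inverse, so it is invertible. By (PROJ), the arrow (4.1) is then a double arrow. Such sets $a$ are cofinal in $[L_i]^{<\omega}$, so $\psi_i$ is a double arrow. ∎

We now specify the condensates to be tested. Order $\kappa\times\operatorname{Ob}I$ lexicographically, using any linear order on $\operatorname{Ob}I$. For $b=\{\xi_0<\dots<\xi_{n-1}\}\subseteq\kappa$ and $t\in T_n$, put
$$[b,t]=\bigl(\{(\xi_k,\operatorname{dom}v_k^t)\mid k<n\},\,t\bigr).$$
These simplices form a complex $X_\kappa$, which is locally finite if $I$ is finitary.

**Theorem 4.3 (CLL without lifters).** *Let $I$ be admissible, and let $\vec A\colon I\to\mathcal A^\dagger$ be bounded by $\nu$. Assume that*

1. *$I$ is finitary, or $\mathcal A$ has nonempty small products;*
2. *$I$ is lower finite, or the larder is continuous.*

*If $E(X_\kappa)$ is liftable for every infinite cardinal $\kappa<\beth_{\nu^+}$, then $\vec A$ is liftable. If the larder is also projectable, then $\Phi\vec A\cong\Psi\vec B$ for some diagram $\vec B$.*

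*Proof.* Apply Lemma 3.1 to each $X_\kappa$. Colour $b\in[\kappa]^n$ by the function sending $t\in T_n$ to the record of $[b,t]$. As $\nu^{|I|}=\nu$, there are at most $\nu$ colours. Take $(p_n\mid n<\omega)$ as in Lemma 4.1.

Fix $n$. Take $\kappa$ and $H\subseteq\kappa$, with $|H|\geq\nu^{++}$, such that all $k$-element subsets of $H$ have colour $p_k$, for every $k\leq n$.

*Claim. The simplex $[b,t]$ is free for all $b\in[H]^n$ and $t\in T_n$.*

Otherwise, the record $p_n(t)$ lists a set $r$ of positions and a position $k\notin r$. Choose the members of $b$ in positions other than $k$ so that at least $\nu^+$ members of $H$ can occupy position $k$. The face $x$ of $[b,t]$ in positions $r$ does not depend on this last choice. Each choice gives a different element of $V_x$, contrary to $|V_x|<\lambda\leq\nu$. This proves the claim.

For $t\in T_n$, let $G(t)$ and $\chi_t$ be the object and the double arrow in the record $p_n(t)$. For $\varphi\colon t\varphi\to t$, let $G(\varphi)$ be the arrow of that record indexed by the range of $\varphi$.

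Take any $b\in[H]^n$. For $\varphi\colon k\to n$, the corresponding face of $[b,t]$ has record $p_k(t\varphi)$. Hence the values of $G$ and $\chi$ on $t$ and its restrictions coincide with the data of Lemma 3.1 on the faces of $[b,t]$. It follows that $G(\varphi)$ has domain $G(t\varphi)$ and that $G$ preserves identities and composition. By the claim and (3.1), $\chi$ is natural.

Thus $(G,\chi)$ lifts $t\mapsto A_{|t|}$ on $\mathcal T$. Apply Lemma 4.2, and then [8, Lemma 1.5.2] in the projectable case. ∎

This proves (1)⇒(2) in the Main Theorem, including the finitary case without infinite products.

## 5. Unliftable diagrams

In this section we show that the shapes, the cardinal bound, and the smallness and continuity assumptions above are all needed. One construction gives all the examples.

### 5.1. Larders of covers

Let $\mathbf{Dir}$ be the category of nonempty directed preordered sets with isotone maps. It has small products and directed colimits, computed on underlying sets.

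Let $\mathcal K$ be a class of structures closed under isomorphisms and substructures. Assume that its language has countably many operation symbols, among them a constant $o$ and a binary symbol $*$. Relation symbols are unrestricted.

A *cover* is a triple $(C,S,q)$, where $C\in\mathcal K$, $S\in\mathbf{Dir}$, and $q\colon C\to S$ is a surjection such that
$$q(x),q(y)\leq q(x*y)\qquad\text{for all }x,y\in C.\tag{5.1}$$
A morphism $(C,S,q)\to(C',S',q')$ is a pair $(h,k)$, where $h$ is an embedding, $k$ is isotone, and $q'h=kq$.

Let $\mathcal A=\mathcal S=\mathbf{Dir}$, let $\Phi$ be the identity, let $\mathcal B$ be the category of covers, and put $\Psi(C,S,q)=S$. The double arrows are the surjective isotone maps. For an infinite cardinal $\tau$, define $\mathcal A^\dagger$ by $|S|\leq\tau$ and $\mathcal B^\dagger$ by $|C|\leq\tau$.

**Lemma 5.1.** *These data form a projectable larder $\Lambda(\mathcal K,\tau)$, with $\lambda=\tau^+$. It is small if the language is a set, and continuous if $\mathcal K$ is closed under directed unions.*

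*Proof.* Extended projections in $\mathbf{Dir}$ are surjective, and objects of cardinality at most $\tau$ are $\tau^+$-presented. This gives (PROJ) and (PRES).

For (LS), consider a cover $(C,S,q)$ and a double arrow $\rho\colon S\to S'$ with $|S'|\leq\tau$. Choose a substructure $C_0\subseteq C$ of cardinality at most $\tau$ that contains the images of the given arrows and satisfies $\rho q(C_0)=S'$. By (5.1), $q(C_0)$ is directed. The inclusion of $(C_0,q(C_0),q|_{C_0})$ is as required.

For any double arrow $\rho\colon S\to S'$, the epimorphism $(\mathrm{id},\rho)\colon(C,S,q)\to(C,S',\rho q)$ witnesses projectability. Indeed, a morphism $(h,\eta\rho)$ factors through it by $(h,\eta)$.

Smallness is clear. If $\mathcal K$ is closed under directed unions, directed colimits of covers are computed componentwise, which gives continuity. ∎

For any nonempty small category $I$, preorder $L_i$ by declaring $u$ below $v$ if $u$ factors through $v$. The element $\mathrm{id}_i$ is greatest. Postcomposition therefore defines a diagram $\vec L\colon I\to\mathbf{Dir}$.

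Suppose that $\vec L$ has a lifting in $\Lambda(\mathcal K,\tau)$. We obtain a diagram $(C_i,C_g)$ of embeddings in $\mathcal K$, and natural surjections $r_i\colon C_i\to L_i$ satisfying (5.1). Choose $z_j\in C_j$ with $r_j(z_j)=\mathrm{id}_j$. For $u\colon j\to i$, put $\hat u=C_u(z_j)$. Then
$$r_i(\hat u)=u,\qquad \widehat{gu}=C_g(\hat u).\tag{5.2}$$

### 5.2. Necessity of admissibility

Let $\mathcal K$ be the class of linearly ordered sets with an arbitrary constant $o$ and an arbitrary binary operation $*$. The larder $\Lambda(\mathcal K,\tau)$ is small, continuous and projectable. Every $S\in\mathbf{Dir}$ lies in the range of $\Psi$: take $C=S$, with any linear order and any constant, and let $*$ choose upper bounds. Hence the next result completes the equivalence in the Main Theorem.

**Theorem 5.2.** *Let $\tau\geq|I|$. If $\vec L$ is liftable in this larder, then $I$ is admissible.*

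*Proof.* Put $u<v$ iff $\hat u<\hat v$. By (5.2), this witnesses (ORD). In particular, all arrows of $I$ are monic.

For a cocone $u=(u_0,\dots,u_{n-1})$ with vertex $i$, put
$$m(u)=r_i\bigl((\cdots(o*\hat u_0)*\cdots)*\hat u_{n-1}\bigr)\in L_i.$$
Naturality and (5.2) give $m(gu)=g\,m(u)$. By (5.1), every $u_k$ factors through $m(u)$. Thus there is a unique cocone $v(u)$, with vertex $\operatorname{dom}m(u)$, such that $u=m(u)v(u)$.

By uniqueness, $v(gu)=v(u)$. So $v(u)$ has a constant value $v$ on each component, and $m(u)$ is a morphism $v\to u$. From
$$m(u)=m\bigl(m(u)v\bigr)=m(u)\,m(v)$$
we get $m(v)=\mathrm{id}$. Any morphism $g\colon v\to u$ now satisfies $g=g\,m(v)=m(gv)=m(u)$. Hence $v$ is initial in its component. ∎

In particular, object lifting does not imply diagram lifting over any poset with a principal ideal that is not a $(\vee,0)$-semilattice. This includes the finite poset singled out in [8, Problem 1].

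### 5.3. Optimality of the cardinal bound

A *pattern* for a colouring $c$ of the finite subsets of a set is a sequence $(p_k\mid k<\omega)$ such that, for each $n$, some $n$-element set $a$ satisfies $c(b)=p_{|b|}$ for all $b\subseteq a$. The next lemma is a form of the stepping-up argument of Erdős, Hajnal and Rado (see [5]).

**Lemma 5.3.** *For infinite $\nu$, every set of cardinality less than $\beth_{\nu^+}$ has a colouring of its finite subsets with at most $\nu$ colours and no pattern.*

*Proof.* The property holds for singletons and passes to subsets. It also passes to disjoint unions of at most $\nu$ sets: let the colour of a singleton also record its piece. It therefore suffices to pass from a colouring $c$ on a cardinal $\kappa$ to one on $2^\kappa$.

Order $2^\kappa$ lexicographically. For $f_0<\dots<f_n$, let $\delta_k$ be the first coordinate at which $f_k$ and $f_{k+1}$ differ. Then $\delta_k\neq\delta_{k+1}$, and for $k<l$ the first difference of $f_k$ and $f_l$ is $\min\{\delta_k,\dots,\delta_{l-1}\}$. Colour $\{f_0,\dots,f_n\}$ by $c(\{\delta_0,\dots,\delta_{n-1}\})$. When $n=2$, also record whether $\delta_0<\delta_1$.

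On a set witnessing a pattern, the sequence $(\delta_k)$ is strictly monotone. Consider a subset $\{\delta_{k_1},\dots,\delta_{k_r}\}$ with $r\geq1$. In the increasing case, it is the set of consecutive first differences of $\{f_{k_1},\dots,f_{k_r},f_n\}$. In the decreasing case, it is that of $\{f_0,f_{k_1+1},\dots,f_{k_r+1}\}$. So its $c$-colour is determined by the term of index $r+1$ of the pattern. A pattern for the new colouring would thus give one for $c$. ∎

**Theorem 5.4.** *Let $I$ be the category of finite ordinals with strictly increasing maps. Let $\nu$ and $\kappa$ be infinite, with $\nu^{\aleph_0}=\nu$ and $\kappa<\beth_{\nu^+}$. There is a small continuous projectable larder in which $\vec L$ is bounded by $\nu$ and unliftable, although $E(X_{\kappa'})$ is liftable for every infinite $\kappa'\leq\kappa$.*

*Proof.* The category $I$ is admissible: order arrows by domain and then lexicographically, and obtain initial cocones from unions of ranges. It is also countable, finitary and lower finite.

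Take a colouring $c$ on $\kappa$ as in Lemma 5.3. Let $\mathcal K$ consist of the algebras $(C,o,*)$ with a colouring of their finite subsets, such that every finite subset has a colour-preserving injection into $(\kappa,c)$. Since $\nu^{\aleph_0}=\nu$, the cardinal $\nu$ bounds $\vec L$ in $\Lambda(\mathcal K,\aleph_0)$. Every object of cardinality at most $\kappa$ is liftable, and this includes the stated condensates.

Suppose that $\vec L$ is liftable. By (5.2), the set $a_n=\{\hat u\mid u\colon1\to n\}$ has $n$ elements. Each of its $k$-element subsets is the image of $a_k$ under an embedding $C_k\to C_n$. The colours of the sets $a_k$ therefore form a pattern for $c$, a contradiction. ∎

### 5.4. Continuity and smallness

The relation $(\kappa,{<}\omega,\aleph_1)\to\aleph_0$ means that every $F\colon[\kappa]^{<\omega}\to[\kappa]^{\leq\aleph_0}$ has an infinite *free set* $H$, that is, $F(a)\cap H\subseteq a$ for all finite $a\subseteq H$. The existence of such a $\kappa$ is a large cardinal axiom (see [2] and [8, §3.6]).

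**Proposition 5.5.** *The implication (1)⇒(2) of the Main Theorem fails if "continuous" is omitted. If no $\kappa$ satisfies $(\kappa,{<}\omega,\aleph_1)\to\aleph_0$, it also fails if "small" is omitted, even for $I=[\omega]^{<\omega}$.*

*Proof.* Let $\mathcal K$ consist of all well-ordered sets with operations $o,*$. All objects are liftable in $\Lambda(\mathcal K,\aleph_0)$. Let $I$ be the group $\mathbb Z$ with an initial object adjoined. By (5.2), a lifting of $\vec L$ would give a nontrivial automorphism of a well-ordered set, which is impossible.

For the second assertion, consider algebras with $o$, $*$, and countably many further operations of each finite arity. Call a finite sequence *independent* if no term lies in the subalgebra generated by the others. Let $\mathcal K$ consist of these algebras equipped with an ordinal-valued rank on independent sequences that strictly decreases under proper end-extension. Embeddings are required to preserve ranks. This class is closed under substructures and directed unions.

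By hypothesis, every $S\in\mathbf{Dir}$ carries a set mapping with no infinite free set. Let the additional operations enumerate its values. The tree of independent sequences is then well-founded, so it has a rank. Hence all objects are liftable in $\Lambda(\mathcal K,\aleph_0)$.

Suppose that $\vec L$ is liftable for $I=[\omega]^{<\omega}$. Let $u_k$ be the arrow $\{k\}\to n=\{0,\dots,n-1\}$. The subalgebra of $C_n$ generated by the $\hat u_l$ with $l\neq k$ lies in the image of $C_{n\setminus\{k\}}$. By (5.2) and the naturality of $r$, that image omits $\hat u_k$. So $(\hat u_0,\dots,\hat u_{n-1})$ is independent. Its rank strictly decreases with $n$, a contradiction. ∎

### 5.5. Posets with lifters are well-founded

A $\lambda$-lifter of a poset $P$ [8, Definition 3.2.1] involves a poset $X$, an isotone map $\partial\colon X\to P$, and a set $\mathbf X$ of ideals $\mathbf x$ of $X$ on each of which $\partial$ has a largest value $\partial\mathbf x$. Let $\mathbf X^=$ consist of those $\mathbf x$ with $\partial\mathbf x$ non-maximal. We need only two of the defining properties.

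- Each member of $\mathbf X^=$ includes fewer than $\operatorname{cf}\lambda$ members of $\mathbf X$.
- For each $F\colon\mathbf X^=\to[X]^{<\lambda}$, there is an isotone $\sigma\colon P\to\mathbf X$ such that $\partial\sigma(p)=p$ for all $p$, and $F(\sigma(p))\cap\sigma(q)\subseteq\sigma(p)$ whenever $p<q$.

The next proof uses the "least consistent guess" device of Hardin and Taylor [10].

**Proposition 5.6.** *Every poset with a $\lambda$-lifter is well-founded.*

*Proof.* Choose $\varrho(\mathbf x)\in\mathbf x$ with $\partial\varrho(\mathbf x)=\partial\mathbf x$. Well-order $\mathbf X^=$, and let $f(\mathbf x)$ be its first member including $\mathbf x$. Take $\sigma$ for the mapping
$$F(\mathbf x)=\{\varrho(\mathbf z)\mid\mathbf z\in\mathbf X,\ \mathbf z\subseteq f(\mathbf x)\}.$$

Suppose that $p_0>p_1>\cdots$. The sequence $(f(\sigma(p_n))\mid n\geq1)$ is non-increasing in the well-order, hence eventually constant. For large $n$ we thus have $\sigma(p_n)\subseteq f(\sigma(p_{n+1}))$, and so
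$$\varrho(\sigma(p_n))\in F(\sigma(p_{n+1}))\cap\sigma(p_n)\subseteq\sigma(p_{n+1}).$$
Applying $\partial$ gives $p_n\leq p_{n+1}$, a contradiction. ∎

## 6. Countable posets without infinite products

If a finite subset of a poset has infinitely many minimal upper bounds, then $X_\kappa$ is not locally finite. For countable posets, we can replace it by a locally finite complex.

In this section, $R$ is a forest without infinite chains, and $\mu,\theta$ are infinite cardinals. We argue by well-founded induction on the trees of $R$. In both lemmas below, the statement for a forest follows at once from the statements for its trees.

**Lemma 6.1.** *There are sets $N_w$, for $w\in R$, with the following property. Given colourings $c_r\colon\prod_{w\in r}N_w\to\mu$ for all chains $r\subseteq R$, there are $H_w\in[N_w]^\theta$ such that every $c_r$ is constant on $\prod_{w\in r}H_w$.*

*Proof.* Let $R$ be a tree with root $v$, and take sets $N_w$ for $R\setminus\{v\}$. If $N_v$ is large enough, some $\theta$ elements $z\in N_v$ induce the same family of functions $c_{r\cup\{v\}}(z,-)$. Let these elements form $H_v$, and apply the induction hypothesis to the pairs $(c_r,c_{r\cup\{v\}}(z,-))$. ∎

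A *system* $Q$ on $R$ assigns a set $Q(r)$ to each chain $r$, with functorial restriction maps $t\mapsto t|r'$ for $r'\subseteq r$, and with $Q(\varnothing)$ a singleton. We also write $Q$ for the disjoint union of the $Q(r)$. The system is *thin* if each $t\in Q(r)$ is determined by its restrictions to singletons.

**Lemma 6.2.** *For each system $Q$, there are a thin system $Y$ and a natural map $\pi\colon Y\to Q$ with the following property. For every $c\colon Y\to\mu$, there is a map $\sigma\colon Q\to Y$, not necessarily natural, such that $\pi\sigma=\mathrm{id}$ and*
$$c(\sigma(t)|r')=c(\sigma(t|r'))\qquad(t\in Q(r),\ r'\subseteq r).\tag{6.1}$$

*Proof.* Let $R$ be a tree with root $v$. Below, $r$ ranges over the chains of $R'=R\setminus\{v\}$.

By induction, take $(Y_0,\pi_0)$ for the restriction of $Q$ to $R'$ and $\mu^{|Q|}$ colours. For each $e\in Q(\{v\})$, take $(Y_e,\pi_e)$ for the system
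$$Q_e(r)=\{t\in Q(r\cup\{v\})\mid t|\{v\}=e\}$$
and $\mu^{|Y_0|}$ colours. Take sets $N_w$, for $w\in R'$, from Lemma 6.1, with $\mu^{|Y_0|}$ colours and with $\theta\geq|Y_e|$ for all $e$.

Put $Y(r)=Y_0(r)\times\prod_{w\in r}N_w$ and $\pi(x,a)=\pi_0(x)$. Let $Y(r\cup\{v\})$ consist of all $(e,h,x,y)$ such that

- $e\in Q(\{v\})$, and $h$ is a family of injections $h_w\colon Y_e(\{w\})\to N_w$, for $w\in R'$;
- $x\in Y_0(r)$, $y\in Y_e(r)$, and $\pi_0(x)=\pi_e(y)|r$ in $Q$.

Set $\pi(e,h,x,y)=\pi_e(y)$. Restrictions retaining $v$ act on $x$ and $y$. The restriction deleting $v$ gives $(x,(h_w(y|\{w\}))_{w\in r})$. This system is thin, because $Y_0$ and the $Y_e$ are thin and the $h_w$ are injective.

Given $c$, make the following choices in order.

1. Choose $H_w\in[N_w]^\theta$ so that, for each $x$, the colour $c(x,a)$ has a constant value $d(x)$ for $a\in\prod_{w\in r}H_w$. For each $e$, fix $h^e$ with ranges in the $H_w$.
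2. Choose $\sigma_e$ for the colouring of $Y_e$ that sends $y$ to the partial function $x\mapsto c(e,h^e,x,y)$.
3. Choose $\sigma_0$ for the colouring of $Y_0$ that sends $x$ to $d(x)$ together with the partial function $(e,t)\mapsto c(e,h^e,x,\sigma_e(t))$.

For $t\in Q(r)$, put $\sigma(t)=(\sigma_0(t),a)$ with any $a\in\prod_{w\in r}H_w$. For $t\in Q_e(r)$, put $\sigma(t)=(e,h^e,\sigma_0(t|r),\sigma_e(t))$.

For restrictions not containing $v$, (6.1) follows from choices 1 and 3. For those containing $v$, apply choice 2 to the last coordinate and then choice 3 to the third. ∎

**Theorem 6.3.** *Let $P$ be a countable admissible poset. In a small continuous larder in which all objects are liftable, every diagram $\vec A\colon P\to\mathcal A^\dagger$ is liftable.*

*Proof.* Treating components separately, we may assume that $P$ has a zero. By Theorem 4.3, we may assume that $P$ is infinite. Enumerate it without repetition as $(p_k\mid k<\omega)$, and use this enumeration to witness (ORD). Let $\nu$ bound $\vec A$.

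For finite $s\subseteq\omega$, let $T(s)$ be the set of types with sequence of domains $(p_k\mid k\in s)$. An *$n$-solution* is a lifting of $t\mapsto A_{|t|}$ on the full subcategory $\bigcup_{s\subseteq n}T(s)$ of $\mathcal T$, using the representatives fixed in Section 3. The solutions form a tree of cardinality at most $\nu$ under extension. By Lemma 4.2, it suffices to find an infinite branch.

Let $R$ be the forest of nonempty strictly decreasing finite sequences in $\nu^+$. A sequence of length $k+1$ has *level* $k$. Put $Q(r)=T(s)$, where $s$ is the set of levels of $r$. Take $Y$ from Lemma 6.2 and sets $N_w$ from Lemma 6.1, with $\mu=\nu^{|Y|}$ and $\theta=\nu^+$ in the latter, and $\mu=\nu$ in the former.

The system $X(r)=Y(r)\times\prod_{w\in r}N_w$ is thin. Linearly order its vertices, that is, the elements of the sets $X(\{w\})$, compatibly with levels. Give $(y,a)$ the type $\pi(y)$. Then $X$ is a locally finite complex, so Lemma 3.1 applies.

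Choose $H_w\in[N_w]^{\nu^+}$ so that the record of $(y,a)$, for $a$ with coordinates in the $H_w$, depends only on $y$. Denote it by $c(y)$. All these simplices are free: otherwise, varying one coordinate of $a$ would put $\nu^+$ vertices into a single $V_x$.

Take $\sigma$ satisfying (6.1) for $c$. For a node $w$ of length $n$, consider the records $c(\sigma(t))$ over all chains of initial segments of $w$. By (6.1) and freeness, they define an $n$-solution, just as in the proof of Theorem 4.3. Extending $w$ extends this solution.

If the tree of solutions were well-founded, its rank would be less than $\nu^+$. But, by induction on $\alpha$, the solution attached to a node ending in $\alpha$ would have rank at least $\alpha$, for every $\alpha<\nu^+$. This is a contradiction. ∎

The Main Theorem is now proved.

## 7. Quasivarieties and congruence semilattices

When $\mathcal A$ is a quasivariety, one application of Theorem 4.3 lifts all its ordered members functorially. Condition (MULT) can then be replaced by a choice of base points.

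Call a diagram of structures *pointed* if there are elements $a_i\in A_i$ preserved by all its arrows. This is automatic if the language has a constant.

**Theorem 7.1.** *Consider a projectable larder such that*

- *$\mathcal A$ is a quasivariety in a language of cardinality at most $\tau$, where $\tau$ is infinite, and $\mathcal A^\dagger$ contains its finitely presented members;*
- *$\mathcal B$ has small directed colimits, preserved by $\Psi$.*

*Let $\nu=\nu^\tau$ bound each one-object diagram given by a finitely presented member of $\mathcal A$. Suppose that all members of $\mathcal A$ of cardinality less than $\beth_{\nu^+}$ are liftable. Then the following hold.*

1. *There is a functor $\Gamma$ to $\mathcal B$, defined on the pointed linearly ordered members of $\mathcal A$ with strictly increasing pointed homomorphisms, such that $\Psi\Gamma(A,a,<)\cong\Phi(A)$ naturally. The orders need not be compatible with the operations.*
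2. *Every pointed diagram $\vec A$ in $\mathcal A$ indexed by a small left-orderable category satisfies $\Phi\vec A\cong\Psi\vec B$ for some $\vec B$.*

*Proof.* An *ordered presentation* is a pair $p=(Z,\Sigma)$, where $Z$ is a chain of variables and $\Sigma$ is a set of atomic formulas in these variables and one additional variable $\star$. A morphism is a strictly increasing map of variables, fixing $\star$, that sends listed formulas to listed formulas. Let $\langle p\rangle\in\mathcal A$ be the structure presented by $p$.

Let $\mathcal F$ be the category of finite ordered presentations whose chain is a finite ordinal. It is lower finite, and $|\mathcal F|\leq\tau$. Ordering arrows by domain and then lexicographically gives (ORD). Given a cocone, the union of the images of its variables and formulas, renumbered increasingly, is invariant under morphisms of cocones and is initial in its component. Thus $\mathcal F$ is admissible and finitary.

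The diagram $p\mapsto\langle p\rangle$ on $\mathcal F$ is bounded by $\nu$, and its condensate $E(X_\kappa)$ has cardinality at most $\kappa+\tau$. Theorem 4.3 gives $G\colon\mathcal F\to\mathcal B$ with $\Psi G(p)\cong\Phi\langle p\rangle$ naturally.

Extend $G$ to all ordered presentations by taking the colimit over finite subpresentations. This is functorial, since a morphism maps each finite subpresentation isomorphically onto another. As $\langle-\rangle$, $\Phi$ and $\Psi$ preserve these colimits, the natural isomorphism extends as well.

For (1), present $A$ on the chain $(A,<)$, interpreting $\star$ as $a$ and listing all true atomic formulas.

For (2), linearly order each $A_j$ arbitrarily. Order
$$Z_i=\{(u,x)\mid u\in L_i,\ x\in A_{\operatorname{dom}u}\}$$
lexicographically. Interpret $(u,x)$ as $A_u(x)$ and $\star$ as $a_i$, and let $\Sigma_i$ list all true atomic formulas. The maps $(u,x)\mapsto(gu,x)$ make $p_i=(Z_i,\Sigma_i)$ a diagram of ordered presentations, with $\langle p_i\rangle\cong A_i$ naturally. Take $B_i=G(p_i)$. ∎

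For a quasivariety $\mathcal V$ and $A\in\mathcal V$, let $\operatorname{Con}_c^{\mathcal V}A$ be the $(\vee,0)$-semilattice of compact elements of the lattice of congruences with quotient in $\mathcal V$. We use the following facts from [8]. Here $\mathcal S$ is the category of $(\vee,0)$-semilattices, and the double arrows are the quotient maps by ideals, up to isomorphism.

- The functor $\operatorname{Con}_c^{\mathcal V}$ preserves directed colimits and sends surjections to double arrows [8, Theorem 4.4.1 and Lemma 4.5.1].
- If the language has cardinality at most $\tau$, then $\operatorname{Con}_c^{\mathcal V}$ satisfies (PRES), (LS) for targets of cardinality at most $\tau$, and projectability. Here $\lambda=\tau^+$, and $\mathcal B^\dagger$ consists of the members of cardinality at most $\tau$ [8, Theorem 4.11.1].
- Extended projections of $\mathcal S$ are double arrows [8, proof of Theorem 4.7.2, Claim 1].

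The *relative critical point* $\operatorname{crit}_r(\mathcal A;\mathcal B)$ is the least cardinality of a semilattice in the range of $\operatorname{Con}_c^{\mathcal A}$ but not in that of $\operatorname{Con}_c^{\mathcal B}$. It is $\infty$ if there is no such semilattice. The bounds in [8, Theorem 4.9.4] and [7] assume local finiteness and strong congruence-properness. The following larger bound needs neither.

**Corollary 7.2.** *Let $\mathcal A,\mathcal B$ be quasivarieties in languages of cardinality at most $\tau$, where $\tau$ is infinite. Then either*
$$\operatorname{crit}_r(\mathcal A;\mathcal B)<\beth_{(2^\tau)^+}\qquad\text{or}\qquad\operatorname{crit}_r(\mathcal A;\mathcal B)=\infty.$$
*In the second case, both conclusions of Theorem 7.1 hold for $\Phi=\operatorname{Con}_c^{\mathcal A}$ and $\Psi=\operatorname{Con}_c^{\mathcal B}$.*

*Proof.* We have $|\operatorname{Con}_c^{\mathcal A}A|\leq|A|+\tau$. So if the first alternative fails, Theorem 7.1 applies with $\lambda=\tau^+$ and $\nu=2^\tau$. Every member of $\mathcal A$ can be pointed and linearly ordered. ∎

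For posets, both parts of the next result were obtained in [8, Corollary 4.7.3 and Proposition 4.7.4] from a proper class of Erdős cardinals. A *groupoid* here is a nonempty set with a binary operation.

**Corollary 7.3.** *The following hold in ZFC.*

1. *Every diagram of $(\vee,0,1)$-semilattices and their homomorphisms, indexed by a small left-orderable category, is isomorphic to the image under $\operatorname{Con}_c$ of a diagram of groupoids.*
2. *Every poset-indexed diagram of $(\vee,0)$-semilattices and their homomorphisms is isomorphic to the image under $\operatorname{Con}_c$ of a diagram of unary algebras whose languages increase along the poset.*

*Proof.* (1) By Lampe [11], every $(\vee,0,1)$-semilattice is isomorphic to $\operatorname{Con}_c$ of a groupoid. Apply Theorem 7.1, with $\Phi$ the forgetful functor from $(\vee,0,1)$-semilattices to $\mathcal S$.

(2) By Grätzer and Schmidt [9], every $(\vee,0)$-semilattice is isomorphic to $\operatorname{Con}_c$ of an algebra. Passing to unary polynomials, we may take this algebra to be unary.

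Let $\mathcal B$ consist of all unary algebras. A morphism is an injection of the operation symbols together with a homomorphism into the corresponding reduct. After renaming symbols, any directed diagram, and any family of arrows with a common codomain, involves only inclusions of languages. Hence the colimit, Löwenheim–Skolem and projectability statements of [8, §4.2, Theorem 4.4.1, and Claim 2 in the proof of Theorem 4.7.2] hold for $\mathcal B$, with $\lambda=\aleph_1$.

The countable algebras with countable language form an essentially small subcategory $\mathcal B^\dagger$. So Theorem 7.1 applies, with $\Phi$ the identity of $\mathcal S$.

Adjoin a top to the poset, send it to the one-element semilattice, and lift the extended diagram. Finally, rename every operation symbol by its image in the top algebra. ∎

## 8. Discussion

Theorem 4.3 does not replace the estimates of [8] for finite posets. There, CLL gives much smaller condensates and needs no smallness assumption. Also, Theorem 5.2 concerns larders in general, and particular functors may lift further shapes, as Theorem 7.1 shows.

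We have not determined whether the assumption on products is needed for the remaining shapes.

**Problem 1.** Does (1)⇒(2) in the Main Theorem hold for every admissible category when $\mathcal A$ is only assumed to have binary products?

Theorem 5.4 proves optimality for larders, but not for congruence functors.

**Problem 2.** Is the bound in Corollary 7.2 optimal?
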